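\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\SG{\mathfrak S}
\def\AKS{\mathcal H}
\def\MR{{\bf MR}^{(r)}}
\def\QMR{{\it QMR}^{(r)}}
\def\Sym{{\it Sym}^{(r)}}
\def\ba{{\bf a}}
\def\bc{{\bf c}}
\def\D{\operatorname{D}}
\def\Hom{\operatorname{Hom}}
\def\ch{\operatorname{ch}}
\def\Ch{\operatorname{\bf ch}}
\def\ind{\mathbin{\widehat\otimes}}

\title[Word modules for $0$-Ariki-Koike-Shoji algebras]
{Word modules and the Grothendieck rings of\\ $0$-Ariki-Koike-Shoji algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hivert, Novelli and Thibon classified the simple modules of the
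$0$-Ariki-Koike-Shoji algebras, and showed that the Grothendieck rings of this
tower are the Mantaci-Reutenauer Hopf algebra and its dual. We give a short
proof, starting from the defining relations. It rests on an explicit action on
words over an alphabet with two total orders. The rearrangements of a word
span a projective module, and restricting this module amounts to cutting
words in two. The Cartan invariants and the decomposition numbers are
recovered as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(A_n)_{n\ge0}$ be finite-dimensional algebras equipped with embeddings
$A_k\otimes A_l\hookrightarrow A_{k+l}$. Their modules and their projective
modules give rise to two graded groups
\begin{equation}
\mathcal G=\bigoplus_{n\ge0}G_0(A_n),\qquad
\mathcal K=\bigoplus_{n\ge0}K_0(A_n),
\end{equation}
and one would like to make them into Hopf algebras by setting
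\begin{equation}\label{ops}
[U]\,[U']=[U\ind U']
:=\bigl[A_{k+l}\otimes_{A_k\otimes A_l}(U\otimes U')\bigr],
\qquad
\Delta[U]=\sum_{k+l=n}\bigl[U\!\downarrow_{A_k\otimes A_l}\bigr].
\end{equation}
For the symmetric groups, the outcome is the ring of symmetric functions
\cite{Mcd}. For the $0$-Hecke algebras, whose modules were studied by Norton
\cite{Nor}, one finds the quasi-symmetric and the noncommutative symmetric
functions \cite{KT,BL}.

Hivert, Novelli and Thibon \cite{HNT} treated the algebras
$A_n=\AKS_{n,r}(0)$ arising from Shoji's presentation \cite{Sho} of the
Ariki-Koike algebras. Their main theorem consists of three assertions.
\begin{itemize}
\item The simple $A_n$-modules are one-dimensional, and are indexed by the
$r(r+1)^{n-1}$ cycloribbons (Theorem~\ref{simples} below).
\item $\mathcal G$ is the Hopf algebra $\QMR$ of monochromatic quasi-symmetric
functions, the simple modules being the quasi-ribbons (Theorem~\ref{thG}).
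\item $\mathcal K$ is its dual, the Mantaci-Reutenauer algebra $\MR$, the
indecomposable projective modules being the colored ribbons
(Theorem~\ref{thK}).
\end{itemize}
The proof in \cite{HNT} develops Yang-Baxter bases of $H_n(0)$, establishes a
basis theorem and a Frobenius form for $A_n$, and computes the induction
product of two simple modules on a graph of colored permutations. The result
is then matched with the product rule of quasi-ribbons, and $\mathcal K$ is
obtained by duality. Cui \cite{Cui} has since given two other proofs of the
first assertion by way of Yokonuma-Hecke algebras, one from the radical and one
from a triangular basis.

Here, all three assertions are deduced from one family of modules $W_\gamma$,
defined on words by Formula~\eqref{action}. They realize the products of
complete functions of $\MR$, and both structure maps can be seen directly on
them. The only real computation is a braid relation on three letters. We need
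no Frobenius form, no Mackey formula and no shuffle rule. Neither Shoji's basis
theorem nor Norton's classification is assumed: both come out of the argument
at $q=0$.

The ingredients have the following origins. Starting from permutation modules
is the classical approach to symmetric groups. With a single color, our modules
are, up to normalization, the weight spaces of the tensor space at $q=0$ of
Krob and Thibon \cite{KT}; see also Huang's tableau models \cite{Hu}. The
operator of Lemma~\ref{braid} is a degenerate case of the multiparameter
version \cite{Res,Sud} of Jimbo's $R$-matrix \cite{Jim}, and on words without
repeated letters it describes $H_n(0)$ in one of the Yang-Baxter bases of
\cite{HNT}. The intertwiners $\psi_i$ go back to Shoji, and are used in
\cite{ERH,KK}. In the tensor space of Sakamoto and Shoji \cite{SS}, the colors
are monotone along the alphabet. The point of the present note is that a
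second order on the alphabet lifts this restriction, and that at $q=0$ one then
gets enough projective modules to span $\mathcal K$.

Notation is fixed in Section~2, and the action of $H_n(0)$ on words is
constructed in Section~3. It is extended to $A_n$ in Section~4. The main
theorem is proved in Section~5 and Section~\ref{secK}. We end with the Cartan
invariants and the decomposition numbers. The Ext-quivers, also studied in
\cite{HNT}, are not considered.

\section{Notations and preliminaries}

\subsection{Words and modules}

We write $\chi(P)=1$ if the statement $P$ holds, and $\chi(P)=0$ otherwise. The
transposition $s_i=(i,i+1)$ acts on a word $w$ by exchanging its letters $w_i$
and $w_{i+1}$, and the result is denoted by $ws_i$. The set of \emph{colors}
is $C=\{1,\ldots,r\}$.

Modules are finite-dimensional left modules unless otherwise stated.
Grothendieck groups are taken over $\ZZ$; the complexified statements of
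\cite{HNT} follow by extension of scalars. We use three standard facts on
finite-dimensional $\CC$-algebras $B$. For an idempotent $e$, the module $Be$
is projective, and $\Hom_B(Be,U)=eU$. The projective cover of a simple module
$V$ occurs $\dim\Hom_B(P,V)$ times as a summand of a projective module $P$.
Finally, the simple (resp.\ indecomposable projective) modules of $B\otimes B'$
are the tensor products of those of $B$ and $B'$.

\subsection{Colored compositions and cycloribbons}

A composition $I=(i_1,\ldots,i_m)$ of $n$ has descent set
$\D(I)=\{i_1,i_1+i_2,\ldots,i_1+\cdots+i_{m-1}\}$. A \emph{colored composition}
of $n$ is a pair $\gamma=(I,\ba)$ with $\ba=(a_1,\ldots,a_m)\in C^m$. For
$n\ge1$, their number is $\sum_m\binom{n-1}{m-1}r^m=r(r+1)^{n-1}$. We put
\begin{equation}
\D(\gamma)=\D(I),\qquad
\bc(\gamma)=a_1^{i_1}\cdots a_m^{i_m}\in C^n,
\end{equation}
and denote by $\alpha\beta$ the concatenation of two colored compositions. We
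say that $\gamma$ is \emph{finer} than $\delta$, and write $\gamma\le\delta$,
if $\bc(\gamma)=\bc(\delta)$ and $\D(\gamma)\supseteq\D(\delta)$.

Following \cite{HNT}, a pair $[J,\bc]$ formed of a composition of $n$ and a
word $\bc\in C^n$ is a \emph{cycloribbon} if, whenever $c_i\ne c_{i+1}$, one has
$i\in\D(J)$ iff $c_i>c_{i+1}$. It is an \emph{anticycloribbon} if the same holds
with $c_i<c_{i+1}$. Colored compositions, cycloribbons and anticycloribbons are
thus three encodings of the same data: a word $\bc$, and an arbitrary set of
descents among the positions where $c_i=c_{i+1}$. We identify them in this
way. The anticycloribbon of $\gamma$, with $\bc=\bc(\gamma)$, has descent set
\begin{equation}
\D^+(\gamma)=\{i\in\D(\gamma)\mid c_i\le c_{i+1}\}.
\end{equation}

\subsection{The Mantaci-Reutenauer algebra and its dual}\label{secMR}

The Hopf algebra $\MR$ \cite{MR,NT} is freely generated by elements
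$S_j^{(a)}$ of degree $j\ge1$, for $a\in C$, with
$\Delta S_j^{(a)}=\sum_{i=0}^jS_i^{(a)}\otimes S_{j-i}^{(a)}$ and
$S_0^{(a)}=1$. In the basis
$S^\gamma=S_{i_1}^{(a_1)}\cdots S_{i_m}^{(a_m)}$, this reads
\begin{equation}\label{MR}
S^\alpha S^\beta=S^{\alpha\beta},\qquad
\Delta S^\gamma=\sum_{I=I'+I''}S^{\gamma'}\otimes S^{\gamma''}.
\end{equation}
Here $I'$ and $I''$ are vectors of nonnegative integers, and $\gamma'$,
$\gamma''$ are obtained from $(I',\ba)$, $(I'',\ba)$ by erasing the zero parts
together with their colors. This notation is kept throughout.

The graded dual of $\MR$ is $\QMR$, and $(M_\gamma)$ is the basis dual to
$(S^\gamma)$. The \emph{ribbons} $R_\delta$ and the \emph{quasi-ribbons}
$F_\delta$ are the mutually dual bases defined by
\begin{equation}\label{RF}
S^\gamma=\sum_{\delta\ge\gamma}R_\delta,\qquad
F_\delta=\sum_{\gamma\le\delta}M_\gamma.
\end{equation}

To view the elements of $\QMR$ as quasi-symmetric functions \cite{NT}, take
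commuting variables $x_j^{(a)}$ subject to $x_j^{(a)}x_j^{(b)}=0$ for
$a\ne b$, and set
\begin{equation}\label{real}
M_\gamma=\sum_{j_1<\cdots<j_m}
\bigl(x_{j_1}^{(a_1)}\bigr)^{i_1}\cdots\bigl(x_{j_m}^{(a_m)}\bigr)^{i_m}.
\end{equation}
The factorizations of a monomial of $M_\gamma$ into two monomials correspond to
the decompositions $I=I'+I''$, so the product of these series is indeed dual to
the coproduct in \eqref{MR}. For a realization inside Poirier's
quasi-symmetric functions, see \cite{Poi,BH}.

\section{The Hecke algebra at $q=0$ and words}

\subsection{Parabolic idempotents}

The algebra $H_n(0)$ has generators $T_1,\ldots,T_{n-1}$ and relations
\begin{equation}\label{hecke}
T_i^2=-T_i,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad
T_iT_j=T_jT_i\quad(|i-j|\ge2).
\end{equation}
As usual, the product $T_\sigma$ of the generators along a reduced word of
$\sigma\in\SG_n$ depends only on $\sigma$, and these elements span $H_n(0)$.
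Let $\SG_I$ be the subgroup generated by the $s_i$ with $i\notin\D(I)$, and put
\begin{equation}
\pi_I=\sum_{\sigma\in\SG_I}T_\sigma,\qquad
\binom nI=\frac{n!}{i_1!\cdots i_m!}.
\end{equation}

\begin{lemma}\label{pi}
One has $T_i\pi_I=0$ for $i\notin\D(I)$. The element $\pi_I$ is idempotent, and
$\dim H_n(0)\pi_I\le\binom nI$.
\end{lemma}

\begin{proof}
Grouping $\sigma$ with $s_i\sigma$ shows that $\pi_I\in(1+T_i)H_n(0)$, whence
$T_i\pi_I=0$. So $T_\sigma\pi_I=0$ as soon as $\sigma$ has a reduced word
ending with some $s_i$, $i\notin\D(I)$. The remaining permutations are the
$\binom nI$ minimal representatives of the cosets $\sigma\SG_I$, and only the
identity among them lies in $\SG_I$.
\end{proof}

\subsection{An action depending on two orders}

Let $X$ be a finite alphabet with two total orders $<$ and $\prec$. On the
vector space spanned by the words of length $n$, define
\begin{equation}\label{action}
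T_i\,w=\chi(w_i<w_{i+1})\;ws_i-\chi(w_i\prec w_{i+1})\;w.
\end{equation}

\begin{lemma}\label{braid}
These operators satisfy Relations~\eqref{hecke}.
\end{lemma}

\begin{proof}
Distant operators clearly commute, so it suffices to look at words of length
two and three. Put $p_{xy}=\chi(x<y)$ and $d_{xy}=\chi(x\prec y)$. For all
letters $x,y$, equal or not,
\begin{equation}\label{pd}
p_{xy}p_{yx}=0,\qquad p_{xy}d_{yx}=p_{xy}(1-d_{xy}).
\end{equation}
Hence $T_1^2(xy)=-p_{xy}(1-d_{xy})\,yx-d_{xy}T_1(xy)=-T_1(xy)$.

For a word $xyz$, write $f=d_{xy}$, $g=d_{yz}$ and $h=d_{xz}$. Then
\begin{align*}
T_2T_1(xyz)&=p_{xy}p_{xz}\,yzx-hp_{xy}\,yxz-fp_{yz}\,xzy+fg\,xyz,\\
T_1T_2(xyz)&=p_{xz}p_{yz}\,zxy-gp_{xy}\,yxz-hp_{yz}\,xzy+fg\,xyz.
\end{align*}
Applying one more operator and using \eqref{pd}, we get
\begin{align*}
T_1T_2T_1(xyz)&=\Omega+(h-fh+fg)\,p_{xy}\,yxz+fh\,p_{yz}\,xzy,\\
T_2T_1T_2(xyz)&=\Omega+gh\,p_{xy}\,yxz+(h-gh+fg)\,p_{yz}\,xzy,
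\end{align*}
with the common part
$\Omega=p_{xy}p_{xz}p_{yz}\,zyx-gp_{xy}p_{xz}\,yzx-fp_{xz}p_{yz}\,zxy-fg\,xyz$.
Since $h^2=h$, the difference is
\begin{equation}
(h-f)(h-g)\,(p_{xy}\,yxz-p_{yz}\,xzy).
\end{equation}
If $f\ne g$, then $h$ is one of them. If $f=g$, then $h=f$ by transitivity of
$\prec$ or of $\succeq$. In both cases the difference vanishes.
\end{proof}

\section{The $0$-Ariki-Koike-Shoji algebras}

\subsection{Presentation}\label{secpres}

Fix distinct complex numbers $u_1,\ldots,u_r$. Let $\xi_1,\ldots,\xi_n$ be
commuting elements, each annihilated by $\prod_{a}(t-u_a)$. By Lagrange
interpolation, the algebra $\mathcal L$ they generate is spanned by the
orthogonal idempotents
\begin{equation}
L_\bc=\prod_{j=1}^n\ \prod_{a\ne c_j}\frac{\xi_j-u_a}{u_{c_j}-u_a}
\qquad(\bc\in C^n),
\end{equation}
which sum to $1$ and satisfy $\xi_jL_\bc=u_{c_j}L_\bc$. Let $E_i$ be the sum of
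the $L_\bc$ with $c_i<c_{i+1}$.

In the normalization of \cite{HNT}, the algebra $\AKS_{n,r}(q)$ is generated by
such elements $\xi_j$ and by $T_1,\ldots,T_{n-1}$. The $T_i$ satisfy the braid
relations and $(T_i-q)(T_i+1)=0$. Moreover, $T_i$ commutes with
$\xi_i+\xi_{i+1}$ and with $\xi_j$ for $j\ne i,i+1$, and
\begin{equation}
T_i\xi_i=\xi_{i+1}T_i+(1-q)(\xi_{i+1}-\xi_i)E_i.
\end{equation}
On setting $\psi_i=T_i+(1-q)E_i$, these mixed relations become simply
\begin{equation}\label{psi}
\psi_i\,\xi_j=\xi_{s_i(j)}\,\psi_i\qquad\text{for all } i,j.
\end{equation}
In particular $\psi_iL_\bc=L_{\bc s_i}\psi_i$, so that $T_i$ \emph{commutes with
$L_\bc$ when $c_i=c_{i+1}$}.

From now on, $A_n=\AKS_{n,r}(0)$, with $A_0=\CC$. By \eqref{psi}, we have
$\mathcal LT_i\subseteq T_i\mathcal L+\mathcal L$, so the $T_\sigma L_\bc$ span
$A_n$. The relations are stable under reversal of products, so $A_n$ has an
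anti-involution $*$ fixing the generators. The morphism
$A_k\otimes A_l\to A_{k+l}$ shifts the indices of the second factor by $k$,
and is compatible with $*$.

For a colored composition $\gamma=(I,\ba)$ of $n$, the idempotents $\pi_I$ and
$L_{\bc(\gamma)}$ commute. Their product
\begin{equation}
e_\gamma=\pi_I\,L_{\bc(\gamma)}
\end{equation}
is therefore an idempotent. It is fixed by $*$, and $e_\alpha\otimes e_\beta$ is
mapped to $e_{\alpha\beta}$. Since $\mathcal Le_\gamma=\CC e_\gamma$,
Lemma~\ref{pi} gives
\begin{equation}\label{bound}
A_ne_\gamma=H_n(0)\,\pi_IL_{\bc(\gamma)},\qquad
\dim A_ne_\gamma\le\binom nI.
\end{equation}

\subsection{Word modules}

Let $\gamma=(I,\ba)$ have $m$ parts. On the alphabet $X=\{1,\ldots,m\}$, let
$<$ be the usual order, give the letter $x$ the color $a_x$, and define
\begin{equation}
x\prec y\quad\Longleftrightarrow\quad
a_x<a_y,\ \text{ or }\ a_x=a_y\text{ and }x<y.
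\end{equation}
Let $W_\gamma$ be the span of the $\binom nI$ rearrangements of the word
$w_\gamma=1^{i_1}\cdots m^{i_m}$. We let $T_i$ act by \eqref{action}, and
$\xi_j$ multiply $w$ by $u_a$, where $a$ is the color of $w_j$.

For example, if $\gamma=((2,1),(1,2))$, then $W_\gamma$ has basis $112$, $121$,
$211$. One has $T_2(112)=121-112$ and $T_1(121)=211-121$, and all other images
of basis words under $T_1$ and $T_2$ are zero.

\begin{proposition}\label{words}
The space $W_\gamma$ is an $A_n$-module, with the following properties.
\begin{enumerate}
\item[(i)] $W_\gamma\simeq A_ne_\gamma$. In particular, it is projective.
\item[(ii)] Its composition factors are one-dimensional.
\item[(iii)] For $k+l=n$, one has
\begin{equation}\label{cut}
W_\gamma\!\downarrow_{A_k\otimes A_l}\ \simeq
\bigoplus_{I=I'+I'',\ |I'|=k}W_{\gamma'}\otimes W_{\gamma''}.
\end{equation}
\end{enumerate}
\end{proposition}

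\begin{proof}
By Lemma~\ref{braid}, only \eqref{psi} has to be checked. Let $w$ have color
word $\bc$, and put $x=w_i$, $y=w_{i+1}$. Then
\begin{equation}
\psi_iw=\chi(x<y)\,ws_i+\bigl(\chi(a_x<a_y)-\chi(x\prec y)\bigr)\,w,
\end{equation}
and the coefficient in parentheses is zero unless $a_x=a_y$. Thus $\psi_iw$ is a
combination of words with color word $\bc s_i$, which is what \eqref{psi}
asserts.

(i) Every rearrangement of $w_\gamma$ is reached from it by successive
exchanges of adjacent letters $w_i<w_{i+1}$. Each such exchange is performed
by $T_i$ or by $1+T_i$, so $w_\gamma$ generates $W_\gamma$. Moreover
$e_\gamma w_\gamma=w_\gamma$, since $w_\gamma$ has color word $\bc(\gamma)$ and
is killed by the $T_i$ with $i\notin\D(I)$. Hence $b\mapsto bw_\gamma$ maps
$A_ne_\gamma$ onto $W_\gamma$. It is bijective by \eqref{bound}.

(ii) All the generators act triangularly when the words are listed in the
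lexicographic order defined by $<$.

(iii) The generators of $A_k\otimes A_l$ act separately on the prefix of
length $k$ and on the suffix of length $l$. The words whose prefix contains
each letter $x$ exactly $i'_x$ times therefore span a submodule. It is
$W_{\gamma'}\otimes W_{\gamma''}$, because discarding unused letters and
renumbering the others increasingly preserves the colors and both orders.
\end{proof}

For $\gamma=((1^n),\bc)$, we have $e_\gamma=L_\bc$. Hence the regular module is
\begin{equation}\label{regular}
A_n\simeq\bigoplus_{\bc\in C^n}W_{((1^n),\bc)}.
\end{equation}
It has dimension $r^nn!$, so the $T_\sigma L_\bc$ form a basis, and
$A_k\otimes A_l$ and $H_n(0)$ are subalgebras of $A_n$. By \eqref{cut} and
\eqref{regular}, $A_n$ is projective as a left $A_k\otimes A_l$-module, and
also as a right module by applying $*$. Consequently, restriction and
induction are exact and preserve projective modules, and the operations
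\eqref{ops} are well defined on $\mathcal G$ and on $\mathcal K$.

\section{Simple modules of $\AKS_{n,r}(0)$}

\subsection{Classification}

\begin{theorem}\label{simples}
For each colored composition $\delta$ of $n$, with color word
$\bc=\bc(\delta)$, there is a one-dimensional $A_n$-module $V_\delta$ on which
\begin{equation}\label{char}
\xi_j\mapsto u_{c_j},\qquad T_i\mapsto-\chi(i\in\D^+(\delta)).
\end{equation}
Every simple $A_n$-module is isomorphic to exactly one $V_\delta$.
\end{theorem}

\begin{proof}
A simple module is a composition factor of the regular module. It is therefore
one-dimensional, by \eqref{regular} and Proposition~\ref{words}(ii). On such a
module, $\xi_j$ acts by some $u_{c_j}$, and $T_i$ by some $t_i\in\{0,-1\}$. For
these scalars the braid relations always hold, and \eqref{psi} reduces to
\begin{equation}
\bigl(t_i+\chi(c_i<c_{i+1})\bigr)(u_{c_i}-u_{c_{i+1}})=0.
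\end{equation}
This says precisely that $\{i\mid t_i=-1\}$ is the descent set of an
anticycloribbon with color word $\bc$.
\end{proof}

\begin{note}
In \cite{HNT}, $V_\delta$ is called $S_{[J,\bc]}$, where $[J,\bc]$ is the
cycloribbon of $\delta$, and it is realized as the left ideal
$\CC L_\bc\eta_J$. Here $\eta_J$ is a nonzero element of $H_n(0)$ such that
$T_i\eta_J=-\chi(i\in\D(J))\eta_J$ \cite{Nor,KT}. We shall not need this, but
it is quickly checked. First, $L_\bc\eta_J\ne0$, as the $L_\bc T_\sigma$ form a
basis. Next, \eqref{psi} gives
\begin{equation}
T_iL_\bc=L_{\bc s_i}\bigl(T_i+\chi(c_i>c_{i+1})\bigr)-\chi(c_i<c_{i+1})L_\bc.
\end{equation}
When $c_i\ne c_{i+1}$, the first term kills $\eta_J$, and when $c_i=c_{i+1}$,
the right-hand side is $L_\bc T_i$. In both cases we find the eigenvalue
\eqref{char}.
\end{note}

\begin{lemma}\label{pairing}
For colored compositions $\gamma,\delta$ of $n$, one has
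$\dim e_\gamma V_\delta=\chi(\gamma\le\delta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{pi}, $e_\gamma$ acts on $V_\delta$ by $1$ if
$\bc(\gamma)=\bc(\delta)$ and $\D^+(\delta)\subseteq\D(\gamma)$, and by $0$
otherwise. When the color words agree, $\D(\gamma)$ contains every position
where the color changes, so this inclusion is equivalent to
$\D(\delta)\subseteq\D(\gamma)$.
\end{proof}

\subsection{The Grothendieck ring of all modules}

For an $A_n$-module $U$, put
\begin{equation}\label{ch}
\ch U=\sum_\gamma\dim(e_\gamma U)\,M_\gamma,
\end{equation}
the sum being over the colored compositions of $n$. This is additive on exact
sequences, so it defines a linear map on $\mathcal G$.

\begin{theorem}\label{thG}
The operations \eqref{ops} make $\mathcal G$ a Hopf algebra, and
$\ch:\mathcal G\to\QMR$ is an isomorphism of Hopf algebras such that
$\ch V_\delta=F_\delta$.
\end{theorem}

\begin{proof}
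Lemma~\ref{pairing} and \eqref{RF} give $\ch V_\delta=F_\delta$, so $\ch$ is a
graded bijection. It remains to see that it preserves the coproduct and the
product. Let $B=A_k\otimes A_l$ and $n=k+l$.

For a $B$-module $N$, the coefficient of $M_\alpha\otimes M_\beta$ in
$(\ch\otimes\ch)[N]$ is $\dim(e_\alpha\otimes e_\beta)N$, as one sees on simple
modules. If $N=U\!\downarrow_B$, this is $\dim e_{\alpha\beta}U$. By the first
formula of \eqref{MR}, it is also the coefficient of $M_\alpha\otimes M_\beta$
in $\Delta\ch U$.

By Proposition~\ref{words}, we have
$A_ne_\gamma\simeq\bigoplus B(e_{\gamma'}\otimes e_{\gamma''})$ as left
$B$-modules, with the range of summation of \eqref{cut}. Applying $*$, we get
$e_\gamma A_n\simeq\bigoplus(e_{\gamma'}\otimes e_{\gamma''})B$ as right
$B$-modules. Hence, for an $A_k$-module $U$ and an $A_l$-module $U'$,
\begin{equation}
e_\gamma(U\ind U')=e_\gamma A_n\otimes_B(U\otimes U')\simeq
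\bigoplus_{I=I'+I'',\ |I'|=k}e_{\gamma'}U\otimes e_{\gamma''}U'.
\end{equation}
By the second formula of \eqref{MR}, the dimension of this space is the
coefficient of $M_\gamma$ in $\ch U\cdot\ch U'$.
\end{proof}

\section{Projective modules}

\subsection{The Grothendieck ring of projective modules}\label{secK}

Let $P_\delta$ be the projective cover of $V_\delta$.

\begin{theorem}\label{thK}
The operations \eqref{ops} make $\mathcal K$ a Hopf algebra, and the linear map
$\Ch:\mathcal K\to\MR$ defined by $\Ch P_\delta=R_\delta$ is an isomorphism of
Hopf algebras. It satisfies $\Ch W_\gamma=S^\gamma$ and
$\langle\Ch P,\ch U\rangle=\dim\Hom_{A_n}(P,U)$.
\end{theorem}

\begin{proof}
The map is a graded bijection by Theorem~\ref{simples}. Since
$\Hom_{A_n}(W_\gamma,V_\delta)=e_\gamma V_\delta$, Lemma~\ref{pairing} gives
\begin{equation}
W_\gamma\simeq\bigoplus_{\delta\ge\gamma}P_\delta,
\end{equation}
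that is, $\Ch W_\gamma=S^\gamma$. The classes of the $W_\gamma$ thus form a
basis of $\mathcal K$. Now
\begin{equation}
W_\alpha\ind W_\beta\simeq A_n(e_\alpha\otimes e_\beta)
=A_ne_{\alpha\beta}\simeq W_{\alpha\beta},
\end{equation}
and restriction is given by \eqref{cut}. These are the two formulas
\eqref{MR}. Finally, the formula for the pairing holds for $P=W_\gamma$ by
\eqref{ch}, hence in general by linearity.
\end{proof}

This completes the proof of the main theorem. The relations with $H_n(0)$ found
in \cite{HNT} are now immediate. For $r=1$ one has $A_n=H_n(0)$, and we omit
the colors from the notation.

\begin{corollary}
Restriction of projective modules from $A_n$ to $H_n(0)$ is given by
$S_j^{(a)}\mapsto S_j$. The $A_n$-module induced from the $H_n(0)$-module $P_J$
is the direct sum of the $P_\delta$ such that $\D^+(\delta)=\D(J)$.
\end{corollary}

\begin{proof}
By \eqref{bound}, the restriction of $W_{(I,\ba)}$ is a quotient of
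$H_n(0)\pi_I\simeq W_I$. The dimensions agree, so it is $W_I$. The second claim
follows from Frobenius reciprocity, since $V_\delta$ restricts to $V_J$ exactly
when $\D^+(\delta)=\D(J)$.
\end{proof}

\subsection{Cartan invariants and decomposition numbers}

Let $\Sym$ be the ring of functions separately symmetric in $r$ alphabets
$X^{(a)}=\{x_j^{(a)}\mid j\ge1\}$, with the scalar product for which the
products of Schur functions
$s_{\boldsymbol\lambda}=\prod_a s_{\lambda^{(a)}}(X^{(a)})$ are orthonormal.
Define ring morphisms
\begin{equation}
\MR\xrightarrow{\ e\ }\Sym\xrightarrow{\ d\ }\QMR,\qquad
S_j^{(a)}\longmapsto h_j(X^{(a)})\longmapsto F_{((j),(a))}.
\end{equation}
In the realization \eqref{real}, $d$ just imposes the relations among the
variables. As complete and monomial symmetric functions are dual bases, both
$\langle S^\gamma,d(f)\rangle$ and $\langle e(S^\gamma),f\rangle$ are the
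coefficient of $(x_1^{(a_1)})^{i_1}\cdots(x_m^{(a_m)})^{i_m}$ in $f$. So $d$
and $e$ are adjoint.

\begin{corollary}
The multiplicity of $V_\delta$ as a composition factor of $P_\gamma$ is
$\langle e(R_\gamma),e(R_\delta)\rangle$.
\end{corollary}

\begin{proof}
The Cartan map $\mathcal K\to\mathcal G$ is a ring morphism. The module
$W_{((j),(a))}$ is one-dimensional and equal to $V_{((j),(a))}$, so this
morphism agrees with $d\circ e$ on the generators $S_j^{(a)}$. The multiplicity
is therefore $\langle R_\delta,d(e(R_\gamma))\rangle$.
\end{proof}

At $q=1$, Relations~\eqref{psi} show that $\AKS_{n,r}(1)$ is the group algebra
of $(\ZZ/r\ZZ)\wr\SG_n$. By the character theory of wreath products
\cite[Chapter~I, Appendix~B]{Mcd}, each of its modules $N$ has a characteristic
$f\in\Sym$, for which $\langle e(S^\gamma),f\rangle$ is the dimension of the
space of $\SG_I$-invariants in $L_{\bc(\gamma)}N$. The simple modules have the
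characteristics $s_{\boldsymbol\lambda}$. Let $\mathcal O$ be the ring of
rational functions of $q$ which are regular at $0$ and at $1$.

\begin{corollary}
Let $Z(q)$ be a module for $\AKS_{n,r}(q)$ over $\mathcal O$, free of finite
rank, and let $f$ be the characteristic of $Z(1)$. Then $\ch Z(0)=d(f)$. In
particular, if $Z(q)$ deforms the simple module indexed by
$\boldsymbol\lambda$, the multiplicity of $V_\delta$ in $Z(0)$ is
$\langle e(R_\delta),s_{\boldsymbol\lambda}\rangle$.
\end{corollary}

\begin{proof}
The argument of Lemma~\ref{pi} gives $T_i\pi_I=q\pi_I$ for $i\notin\D(I)$, and
$\pi_I$ commutes with $L_{\bc(\gamma)}$ by Section~\ref{secpres}. Hence
\begin{equation}
e_\gamma(q)=\Bigl(\sum_{\sigma\in\SG_I}q^{\ell(\sigma)}\Bigr)^{-1}
\pi_IL_{\bc(\gamma)}
\end{equation}
is an idempotent defined over $\mathcal O$. Its trace on $Z(q)$ is an integer,
so it has the same value at $q=0$ and at $q=1$. This reads
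$\dim e_\gamma Z(0)=\langle e(S^\gamma),f\rangle=\langle S^\gamma,d(f)\rangle$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} P.~Baumann and C.~Hohlweg,
\emph{A Solomon descent theory for the wreath products $G\wr\SG_n$},
Trans. Amer. Math. Soc. \textbf{360} (2008), 1475--1538.

\bibitem{BL} N.~Bergeron and H.~Li,
\emph{Algebraic structures on Grothendieck groups of a tower of algebras},
J. Algebra \textbf{321} (2009), 2068--2084.

\bibitem{Cui} W.~Cui,
\emph{Representations of $0$-Yokonuma-Hecke algebras}, arXiv:1611.03265.

\bibitem{ERH} J.~Espinoza and S.~Ryom-Hansen,
\emph{Cell structures for the Yokonuma-Hecke algebra and the algebra of braids
and ties}, arXiv:1506.00715.

\bibitem{HNT} F.~Hivert, J.-C.~Novelli and J.-Y.~Thibon,
\emph{Yang-Baxter bases of $0$-Hecke algebras and representation theory of
$0$-Ariki-Koike-Shoji algebras}, Adv. Math. \textbf{205} (2006), 504--548.

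\bibitem{Hu} J.~Huang,
\emph{A tableau approach to the representation theory of $0$-Hecke algebras},
arXiv:1501.05250.

\bibitem{Jim} M.~Jimbo,
\emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the
Yang-Baxter equation}, Lett. Math. Phys. \textbf{11} (1986), 247--252.

\bibitem{KK} M.~Kim and S.~Kim,
\emph{Modified Ariki-Koike algebra and Yokonuma-Hecke like relations},
arXiv:2308.10387.

\bibitem{KT} D.~Krob and J.-Y.~Thibon,
\emph{Noncommutative symmetric functions IV: Quantum linear groups and Hecke
algebras at $q=0$}, J. Algebraic Combin. \textbf{6} (1997), 339--376.

\bibitem{Mcd} I.~G.~Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University
Press, 1995.

\bibitem{MR} R.~Mantaci and C.~Reutenauer,
\emph{A generalization of Solomon's algebra for hyperoctahedral groups and
other wreath products}, Comm. Algebra \textbf{23} (1995), 27--56.

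\bibitem{Nor} P.~N.~Norton,
\emph{$0$-Hecke algebras}, J. Austral. Math. Soc. Ser. A \textbf{27} (1979),
337--357.

\bibitem{NT} J.-C.~Novelli and J.-Y.~Thibon,
\emph{Free quasi-symmetric functions of arbitrary level}, arXiv:math/0405597.

\bibitem{Poi} S.~Poirier,
\emph{Cycle type and descent set in wreath products}, Discrete Math.
\textbf{180} (1998), 315--343.

\bibitem{Res} N.~Reshetikhin,
\emph{Multiparameter quantum groups and twisted quasitriangular Hopf algebras},
Lett. Math. Phys. \textbf{20} (1990), 331--335.

\bibitem{SS} M.~Sakamoto and T.~Shoji,
\emph{Schur-Weyl reciprocity for Ariki-Koike algebras}, J. Algebra
\textbf{221} (1999), 293--314.

\bibitem{Sho} T.~Shoji,
\emph{A Frobenius formula for the characters of Ariki-Koike algebras},
J. Algebra \textbf{226} (2000), 818--856.

\bibitem{Sud} A.~Sudbery,
\emph{Consistent multiparameter quantisation of $GL(n)$}, J. Phys. A
\textbf{23} (1990), L697--L704.

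\end{thebibliography}

\end{document}
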